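\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\newcommand{\ray}{{\mathfrak C}_0}
\newcommand{\Hom}{{\mathcal H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Isotopy and cutting values]{On isotopy and cutting values in tent map inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 54F15}
\keywords{isotopy, tent map, inverse limit space, cutting time}

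\begin{abstract}
Let $K_s$ be the inverse limit space of the tent map with slope $s\in(\sqrt2,2]$. We prove that all self-homeomorphisms of $K_s$ are isotopic to powers of the shift if and only if the critical values at cutting times are not dense in the core. In that case, for $s<2$, each isotopy class is open and contractible. In the opposite case, which occurs for almost every slope, there is a continuum of isotopy classes. This corrects and sharpens a theorem of Bruin and \v{S}timac.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T_s(x)=\min\{sx,s(1-x)\}$ be the tent map with slope $s\in(\sqrt2,2]$, let $c=\frac12$, and write $c_n=T_s^n(c)$. For $s<2$, the inverse limit space $K_s=\varprojlim([0,c_1],T_s)$ is a compactification of a ray $\ray$, with the \emph{core} $\varprojlim([c_2,c_1],T_s)$ as remainder. Barge, Bruin and \v{S}timac \cite{BBS} proved Ingram's Conjecture that $K_s$ determines $s$. The companion problem is to classify the self-homeomorphisms of $K_s$ up to isotopy. The only classes are those of the powers of the shift $\sigma$ if $s=2$ \cite{Kw}, if $c$ is periodic \cite{BJKK}, or if $c$ is non-recurrent \cite{BKRS}. Bruin and \v{S}timac \cite[Theorem 1.3]{BS} state the same conclusion for every $s\in(\sqrt2,2]$.

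We determine exactly when this conclusion holds. It does not always hold, and the obstruction can be seen in a variant of the $\sin\frac1x$-continuum. Let a ray oscillate towards a bar, with an amplitude that rises from nearly $0$ to $1$ and falls back again, over and over and ever more slowly. Within each rise and fall, slide every oscillation onto the next one, using the tiny oscillations at the two ends to take up the slack. Points far out on the ray end up very close to where they started, so this extends by the identity on the bar. But the arc from a point to its image need not be small, and therefore the map is not isotopic to the identity.

Whether $\ray$ behaves like this can be read off from the Hofbauer tower. For $n\ge1$ let $D_n$ be the image under $T_s^n$ of the largest interval $[c,z]\subset[0,1]$ on which $T_s^n$ is monotone. If $c\in D_n$, then $n$ is a \emph{cutting time}, and we call $c_n$ a \emph{cutting value}.

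\begin{theorem}\label{thm:dense}
Let $s\in(\sqrt2,2)$ be such that the cutting values are dense in $[c_2,c_1]$. Then $K_s$ has homeomorphisms, arbitrarily close to the identity and equal to it on the core, that are not homotopic to any power of $\sigma$. The group of isotopy classes of homeomorphisms of $K_s$ contains a free abelian group of rank $2^{\aleph_0}$.
\end{theorem}

We show that this hypothesis is typical, which gives the following.

\begin{corollary}\label{cor:ae}
For a residual set of slopes of full Lebesgue measure in $(\sqrt2,2)$, the homeomorphisms of $K_s$ fall into a continuum of isotopy classes.
\end{corollary}

So \cite[Theorem 1.3]{BS} is false as stated; Remark~\ref{rem:gap} locates the step that fails. Since our examples are the identity on the core, they do not contradict Ingram's Conjecture, or the results of \cite{BBS,BS} on composants and folding points.

The harder part is to show that there is no other obstruction. Let $\Hom$ be the group of homeomorphisms of $K_s$ with the uniform topology.

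\begin{theorem}\label{thm:main}
Let $s\in(\sqrt2,2]$. Every homeomorphism of $K_s$ is isotopic to a power of $\sigma$ if and only if the cutting values are not dense in $[c_2,c_1]$. If they are not dense and $s<2$, then $\Hom=\Hom_0\rtimes\langle\sigma\rangle$, where $\Hom_0$ is an open, contractible subgroup.
\end{theorem}

The positive case includes every slope whose critical orbit is not dense in $[c_2,c_1]$. It is strictly larger: Alvin, Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite[Proposition A.1]{AABC} constructed a tent map whose critical orbit is dense and whose cutting values are not. In the negative case we do not determine the whole group of isotopy classes.

We use no result of \cite{BBS} or \cite{BS}, but several ideas come from earlier work. The reflections of $\ray$ in its salient points, and the principle that two nearby centers of symmetry force too much periodicity, are taken from \cite{BBS}. The formula for the isotopy is that of \cite{BKRS,BS}. The parameter argument is modeled on \cite{BM}, and producing prescribed folding patterns from close returns of $c$ goes back to \cite{BBD}.

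Section~\ref{sec:prelim} describes the ray and shows that cutting values are typically dense. Theorem~\ref{thm:dense} and Corollary~\ref{cor:ae} are proved in Section~\ref{sec:non}, and Theorem~\ref{thm:main} in Section~\ref{sec:iso}.

\section{Inverse limit spaces of tent maps and cutting values}\label{sec:prelim}

Unless stated otherwise, $s\in(\sqrt2,2)$. Write $T=T_s$, $K=K_s$, $I=[0,c_1]$ and $\Delta=c_1-c_2$. The points of $K$ are the backward orbits $x=(\dots,x_{-1},x_0)$ in $I$, and $\sigma(x)=(\dots,x_0,T(x_0))$. Let $\pi_k(x)=x_{-k}$. We use the metric $d(x,y)=\sup_{k\ge0}s^{-k}|\pi_k(x)-\pi_k(y)|$, which satisfies
\begin{equation}\label{eq:metric}
d(x,y)\le\max\{s^j|\pi_j(x)-\pi_j(y)|,\ s^{-j}\}\qquad(j\ge0).
\end{equation}

We need some standard facts. The continuum $K$ is chainable, so two points are joined by at most one arc. The complement $\ray$ of the core is an open dense arc-component, and every homeomorphism preserves it. Since $s>\sqrt2$, the map $T$ is locally eventually onto (see \cite{BB}): for every $\delta>0$ and all large $k$,
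\begin{equation}\label{eq:leo}
T^k(J)\supset[c_2,c_1]\quad\text{for every interval $J\subset I$ with $|J|\ge\delta$.}
\end{equation}

For $u\ge0$, the number $\gamma(u)=T^n(s^{-n}u)$ is the same for all $n\ge 0$ with $s^{-n}u\in I$. The function $\gamma$ is piecewise linear with slopes $\pm1$, and $\gamma(su)=T(\gamma(u))$. Put $\gamma_k(u)=\gamma(s^{-k}u)$ for $k\in\Z$. Then $u\mapsto(\dots,\gamma_1(u),\gamma_0(u))$ is a homeomorphism from $[0,\infty)$ onto $\ray$, and \emph{we identify $\ray$ with $[0,\infty)$ in this way}. Thus $\pi_k=\gamma_k$ on $\ray$, $\sigma(u)=su$ and $d(u,v)\le|u-v|$. Every $h\in\Hom$ restricts to an increasing homeomorphism of $[0,\infty)$. We write $[u,v]$ for the interval between $u$ and $v$ in either order, $|J|$ for length, and $\diam J$ for diameter in the metric $d$.

A \emph{lap} is a maximal interval of monotonicity, and a \emph{$k$-fold} is a turning point of $\gamma_k$. Every $(k+1)$-fold is a $k$-fold. The \emph{salient points} are $p_n=s^nc$, $n\in\Z$. We have $\gamma_k(u)=s^{-k}u$ on $[0,p_{k+1}]$, and $p_n$ is a $k$-fold for $n>k$. Consider the reflection
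\[
\rho_n(u)=2p_n-u\quad\text{of the interval}\quad A_n=[2p_n-p_{n+1},\,p_{n+1}].
\]
Since $T(x)=T(1-x)$, we have $\gamma_k\circ\rho_n=\gamma_k$ on $A_n$ for $k<n$. The retraction $r_k=s^k\gamma_k$ of $[0,\infty)$ onto $[0,p_{k+1}]$ is obtained by applying $\rho_n$ whenever the point lies in $(p_n,p_{n+1}]$ with $n>k$, until this is no longer possible.

The next two lemmas are well known. We include the short proofs.

\begin{lemma}\label{lem:monotone}
Every compact interval $J\subset I$ contains an interval that $T^n$ maps monotonically onto $T^n(J)$. The same holds for $\gamma_k$ and $J\subset[0,\infty)$.
\end{lemma}

\begin{proof}
If $c$ divides $J$, then the longer part already maps onto $T(J)$. Now use induction on $n$, and rescale to obtain the statement for $\gamma_k$.
\end{proof}

\begin{lemma}\label{lem:exact}
(a) The map $T^n|_I$ has at most $Cs^n$ laps, with $C$ independent of $n$.

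(b) If a measurable function on $[c_2,c_1]$ is a.e.\ equal to a function of $T^m$ for every $m$, then it is a.e.\ constant.
\end{lemma}

\begin{proof}
(a) Let $b_n$ be the number of laps. For small $\delta$, a lap of $T^n$ with image shorter than $\delta$ contains at most two laps of $T^{n+2}$. There are at most $s^n/\delta$ other laps, and each contains at most four. Hence $b_{n+2}\le2b_n+2s^n/\delta$, which suffices because $s^2>2$.

(b) It is enough to treat the indicator of a set $B$. Suppose that $B$ and its complement both have measure at least $\beta>0$. By (a), for small $\delta$ the laps of $T^m$ with image shorter than $\delta$ have total length less than $\beta/2$. By the Lebesgue density theorem, as $m\to\infty$ the set $B$ fills a proportion $1-o(1)$ of one of the remaining laps. By \eqref{eq:leo} and Lemma~\ref{lem:monotone}, a definite proportion of this lap is mapped affinely onto $[c_2,c_1]$ by $T^{m+k}$, with $k$ fixed. So if $B=T^{-m-k}(B')$ up to a null set, then $B'$ fills a proportion $1-o(1)$ of $[c_2,c_1]$. The same applies to the complement of $B'$, which is absurd.
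\end{proof}

For $\delta>0$ let
\[
E_\delta=\{c_n:\ n\ge1,\ |D_n|\ge\delta\}.
\]
These are the places where long laps can end:
\begin{equation}\label{eq:ends}
\text{if $\Lambda$ is a lap of $\gamma$ and $|\Lambda|\ge\delta$, then $\gamma(\partial\Lambda)\subset E_\delta\cup\{0\}$.}
\end{equation}
Indeed, if $e>0$ is an endpoint of $\Lambda$ and $m$ is large, then $T^i(s^{-m}e)=c$ for some $i<m$. The interval $T^i(s^{-m}\Lambda)$ ends at $c$, and $T^{m-i}$ is monotone on it. Hence $\gamma(e)=c_{m-i}$ and $\gamma(\Lambda)\subset D_{m-i}$.

\begin{lemma}\label{lem:equiv}
The following are equivalent.
\begin{enumerate}
\item The cutting values are dense in $[c_2,c_1]$.
\item For some $\delta>0$, the set $E_\delta$ is dense in some interval.
\item The set $\mathcal D=\bigcup_{n\ge2}\{c_n\}\times D_n$ is dense in $[c_2,c_1]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cutting value at distance at least $\delta$ from $c$ lies in $E_\delta$, so (1) implies (2). To get (1) from (3), approximate pairs $(z,y)$ with $c$ strictly between $z$ and $y$.

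Assume (2). Each $c_n$ is an endpoint of $D_n$. Splitting $E_\delta$ according to the side on which $D_n$ lies, we find an interval $U$ such that $\mathcal D$ is dense in one of the two triangles into which the diagonal cuts $U^2$. Shrink $U$ so that some $T^k$ maps it monotonically onto $[c_2,c_1]$. Then $T^k\times T^k$ maps $\mathcal D\cap U^2$ into $\mathcal D$, so $\mathcal D$ is dense in one of the two triangles of $[c_2,c_1]^2$. Repeating this step with the decreasing branch $T:[c,c_1]\to[c_2,c_1]$ gives the other triangle.
\end{proof}

\begin{proposition}\label{prop:typical}
The slopes $s\in(\sqrt2,2)$ for which the cutting values are not dense form a meagre set of Lebesgue measure zero.
\end{proposition}

\begin{proof}
In this proof we use the affine coordinate in which $T_s$ is $x\mapsto1-s|x|$, and we measure $D_n$ and $E_\delta$ in it. The critical orbit is $\xi_1=1$, $\xi_{n+1}=1-s|\xi_n|$, with $|\xi_n|\le1$. Fix $s_0>\sqrt2$ and an interval $P\subset[s_0,2)$. The zeros of $\xi_2,\dots,\xi_{n-1}$ cut $P$ into \emph{windows of order $n$}, on which $\xi_1,\dots,\xi_n$ are polynomials in $s$.

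On a window we have
\begin{equation}\label{eq:deriv}
C^{-1}s^n\le|\xi_n'(s)|\le Cs^n\qquad(n\ge2),
\end{equation}
with an absolute constant $C$. To see this, put $v_n=\xi_n'+\xi_n/2$ and $b=1/(2s-2)\in(0.5,1.21)$. Then $v_{n+1}=\frac12-|\xi_n|\pm sv_n$. This gives the upper bound, and also $|v_{n+1}|-b\ge s(|v_n|-b)$. As $|v_3|=(s^2+3s-3)/2>1.62$, we get $|\xi_n'|\ge|v_n|-b\ge0.4\,s^{n-3}$ for $n\ge3$. Finally $\xi_2'=-1$.

For a window $\omega$ of order $n$ put $a(\omega)=(\inf\omega)^{-n}$. By \eqref{eq:deriv}, $|\omega|\le2Ca(\omega)$ is exponentially small. So for large $n$,
\[
1/(Ca(\omega))\le|\xi_n'|\le2C/a(\omega)\quad\text{on }\omega.
\]
Let $Y_n=\sum a(\omega)$, summed over the windows of order $n$. If $|\xi_n(\omega)|<\frac14$, then $\xi_n$ and $\xi_{n+1}$ cannot both have a zero in $\omega$, so $\omega$ contains at most two windows of order $n+2$. Otherwise it contains at most four, and $a(\omega)\le8C|\omega|$. Therefore
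\[
Y_{n+2}\le2s_0^{-2}Y_n+16C|P|,
\]
and $\limsup Y_n\le C'|P|$ with $C'$ independent of $P$. So there is $\beta\in(0,1)$, independent of $P$, such that for large $n$ the windows with $|\omega|\ge3\beta a(\omega)$ cover at least half of $P$.

Put $\delta=\beta/C$, and let $s$ lie in the middle third of such a window. For $2\le i<n$ the function $\xi_i$ has no zero in $\omega$, so \eqref{eq:deriv} gives $|\xi_i(s)|\ge\delta s^{i-n}$. This also holds for $i=1$. Hence $T_s^n$ is monotone on $[0,\delta s^{-n}]$, and $\xi_n(s)\in E_\delta(s)$. Moreover, $\xi_n$ maps the middle third onto an interval of length at least $\delta$.

Let $\mathcal V$ be a finite family of intervals with rational endpoints such that every subinterval of $[-1,1]$ of length $\delta$ contains one of them. Let $B_{\mathcal V}$ be the set of $s\in[s_0,2)$ for which $E_\delta(s)$ misses $\bigcup\mathcal V$. Each middle third above contains an interval that $\xi_n$ maps onto a member of $\mathcal V$. This interval misses $B_{\mathcal V}$, and its length is at least $|\omega|\min_{V\in\mathcal V}|V|/(4C^2)$. So the closure of $B_{\mathcal V}$ omits a fixed proportion of every interval $P$, and is therefore null and nowhere dense. By Lemma~\ref{lem:equiv}, every slope in $[s_0,2)$ with non-dense cutting values lies in one of the countably many sets $B_{\mathcal V}$. Now let $s_0\downarrow\sqrt2$.
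\end{proof}

\section{Non-isotopic homeomorphisms}\label{sec:non}

In this section the cutting values are dense. By Lemma~\ref{lem:equiv}(3), for distinct $z,y\in[c_2,c_1]$ there are $n_k\to\infty$ such that
\begin{equation}\label{eq:turn}
\gamma(p_{n_k}+t)=T^{n_k}(c+s^{-n_k}t)\longrightarrow z\pm|t|
\end{equation}
uniformly for $|t|\le|y-z|$. Here $\pm$ is the sign of $y-z$.

\begin{defi}
A path $\alpha:[0,\ell]\to[c_2,c_1]$ is a \emph{limit path} if it is a uniform limit of paths $t\mapsto\gamma(u_k\pm t)$ with $u_k\to\infty$.
\end{defi}

Subpaths of a limit path $\alpha$ are limit paths, and so is its reversal $\bar\alpha$. By \eqref{eq:turn}, the straight path from $c_2$ to $c_1$ with unit speed is a limit path. We write concatenation as a product.

\begin{lemma}\label{lem:mirror}
If $\alpha$ is a limit path, then so are $\bar\alpha\alpha$ and $\alpha\bar\alpha$.
\end{lemma}

\begin{proof}
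Let $\eps>0$, and take $u$ large with $|\alpha(t)-\gamma(u\pm t)|<\eps$ on $[0,\ell]$. Since $c_2<c$, consecutive intervals $s^m[c_2,c_1]$ overlap, in lengths tending to infinity. So $[u,u\pm\ell]\subset s^m[c_2,c_1]$ for some $m$. Apply \eqref{eq:turn} with $z=s^{-m}u$ and $y=s^{-m}(u\pm\ell)$. Uniformly for $|t|\le\ell$,
\[
\gamma(p_{n_k+m}+t)=T^m\bigl(\gamma(p_{n_k}+s^{-m}t)\bigr)\longrightarrow T^m(z\pm s^{-m}|t|)=\gamma(u\pm|t|).
\]
The right-hand side is within $\eps$ of $\alpha(|t|)$, so $\bar\alpha\alpha$ is a limit path. For the other statement, apply this to $\bar\alpha$.
\end{proof}

\begin{lemma}\label{lem:slide}
For every $\eps>0$ there are a compact interval $J\subset\ray$, arbitrarily far out, an increasing homeomorphism $\phi:J\to J$ and a point $x\in J$ such that
\[
|\gamma\circ\phi-\gamma|<\eps\ \text{ on }J\qquad\text{and}\qquad|\gamma([x,\phi(x)])|\ge\Delta/2 .
\]
\end{lemma}

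\begin{proof}
Fix $k\ge3$ with $2\Delta/k<\eps$. Let the \emph{tooth} $V_i$ be the unit speed path from $c_1$ down to $c_1-i\Delta/k$ and back. We claim that
\[
\alpha=V_1V_2\cdots V_{k-1}V_kV_{k-1}\cdots V_2V_1
\]
is a limit path. Suppose that a limit path ends with the rising half of $V_i$. Mirror it at its end by Lemma~\ref{lem:mirror}, and keep only a length $(i-1)\Delta/k$ of the new part. Doing this twice appends $V_{i-1}$. Starting from the rising half of $V_k$, we obtain the second half of $\alpha$. Mirroring this at its beginning gives $\alpha$.

Define $\phi$ on the domain of $\alpha$ as follows. Stretch the first tooth over the first two teeth, squeeze the last two teeth onto the last one, and map every other tooth affinely onto the next. Then $|\alpha\circ\phi-\alpha|\le2\Delta/k$. If $x$ is the left endpoint of the central tooth, then $\phi(x)$ is its right endpoint, so $\alpha([x,\phi(x)])=[c_2,c_1]$. Now translate $\phi$ and $x$ to an interval $J$ on which $\gamma$ is sufficiently close to $\alpha=\bar\alpha$.
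\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For $j\ge1$ take $J_j,\phi_j,x_j$ from Lemma~\ref{lem:slide} with $\eps=s^{-2j}$, such that the intervals $s^jJ_j$ are disjoint and tend to infinity. Let $f_j(u)=s^j\phi_j(s^{-j}u)$ on $s^jJ_j$. Then $|\gamma_j\circ f_j-\gamma_j|<s^{-2j}$, so $d(f_j(u),u)\le s^{-j}$ by \eqref{eq:metric}.

For a bounded integer sequence $a=(a_j)$, let $h_a$ be the iterate $f_j^{a_j}$ on $s^jJ_j$, and the identity on the rest of $K$. This is a bijection, it is continuous on the open set $\ray$, and $d(h_a(u),u)\to0$ as $u\to\infty$. Hence it is continuous at points of the core too. So $a\mapsto h_a$ is a homomorphism into $\Hom$. We claim:
\begin{equation}\label{eq:claim}
\text{if $h_a$ is homotopic to $\sigma^R$, then $R=0$ and $a$ has finite support.}
\end{equation}

For a compact interval $J\subset\ray$, let $M(J)$ be the least number of intervals with $\gamma$-image shorter than $\Delta$ that are needed to cover $J$. Let $H:K\times[0,1]\to K$ be a homotopy from $\sigma^R$ to $h_a$. By uniform continuity there is $m$ such that all the sets $H(\{u\}\times[\frac im,\frac{i+1}m])$ have diameter less than $\Delta$. For $u\in\ray$ these sets lie in the arc-component $\ray$, so they are intervals, and they cover $[s^Ru,h_a(u)]$. Thus
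\begin{equation}\label{eq:bounded}
M([s^Ru,h_a(u)])\le m\qquad\text{for all }u\in\ray .
\end{equation}
On the other hand, for each $\delta>0$, $M(s^jJ)\to\infty$ as $j\to\infty$, uniformly over intervals $J$ with $|\gamma(J)|\ge\delta$. Indeed, given $q$, Lemma~\ref{lem:monotone} provides $q$ non-overlapping subintervals $J'$ of $J$ with $|\gamma(J')|\ge\delta/q$. For large $j$, each $\gamma(s^jJ')=T^j(\gamma(J'))$ contains $[c_2,c_1]$, and then $M(s^jJ)\ge q/2$.

The map $h_a$ has arbitrarily large fixed points $u$. If $R\ne0$, then $[s^Ru,u]=s^jJ$ with $j$ large and $J\subset I$ of length bounded below. This contradicts \eqref{eq:bounded}, so $R=0$. If $a_j\ne0$, then $s^j[x_j,\phi_j(x_j)]\subset[u,h_a(u)]$, where $u$ is one of the two endpoints of the left-hand side. By \eqref{eq:bounded} this happens for only finitely many $j$, which proves \eqref{eq:claim}.

Let $a$ be the indicator of an infinite subset of $\N$ with large minimum. Then $h_a$ is close to the identity, and is homotopic to no power of $\sigma$. Finally, take a continuum of infinite subsets of $\N$ with pairwise finite intersections. No non-trivial integer combination of their indicators has finite support. So the corresponding isotopy classes are a basis of a free abelian group.
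\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
Combine Theorem~\ref{thm:dense} with Proposition~\ref{prop:typical}.
\end{proof}

\begin{remark}\label{rem:gap}
Let $h=h_a$ with all $a_j=1$. A subsequence of the points $z^j=s^jx_j$ converges to a point $z=h(z)$ of the core, while the arcs $[z^j,h(z^j)]$ eventually have diameter at least $\Delta$. This contradicts \cite[Proposition 3.6]{BS}, according to which these arcs converge to $[z,h(z)]$. The proof given there applies \cite[Lemma 3.5]{BS}, a statement about points of the core, to arcs that may lie on the ray. Tent maps with dense cutting values are conjugate to quadratic maps, so \cite[Theorem 1.1]{BS2} also needs an extra hypothesis.
\end{remark}

\section{Isotopic homeomorphisms}\label{sec:iso}

In this section the cutting values are not dense. We first code the ray by a word in a way that small perturbations cannot change.

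By Lemma~\ref{lem:equiv}, every $E_\delta$ is nowhere dense. Fix a small $\theta>0$ and a point $g$ such that $g\pm\theta$ lie in $(c_2,c_1)$ but not in the closure of $E_{2\theta}$. Let $G^-\subset G\subset G^+$ be the closed intervals with center $g$ and radii $\theta$, $\theta+\eps_0$ and $\theta+2\eps_0$. By \eqref{eq:ends}, we can take $\eps_0>0$ so small that $G^+\subset(c_2,c_1)$ and
\begin{equation}\label{eq:robust}
\text{if $\Lambda$ is a lap of $\gamma$ and $\gamma(\Lambda)\supset G^-$, then $\Int\gamma(\Lambda)\supset G^+$.}
\end{equation}

\begin{defi}
A \emph{zone} is an interval of $\ray$ that $\gamma$ maps monotonically onto $G^+$. The zones are disjoint; list them from left to right as $Z_1,Z_2,\dots$. The midpoint $z_i$ of $Z_i$ is a \emph{marker}. Let $N(u)$ be the number of markers in $[0,u]$, and put $N_h=N\circ h$ for $h\in\Hom$. For $j\ge0$, let $w^j$ be the infinite word with letters $w^j_i=\gamma_j(z_i)$ in the finite alphabet $T^{-j}(g)$. A word $w$ is \emph{symmetric about $m$ with radius $\ell$} if $w_{m+i}=w_{m+1-i}$ for $1\le i\le\ell$.
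\end{defi}

The images of the laps of $T^n|_I$ have total length $c_1s^n$. By Lemma~\ref{lem:exact}(a), at least $c_1s^n/2$ of them have length at least $c_1/(2C)$. After a bounded number of further iterates, each of these covers $G^+$. Hence
\begin{equation}\label{eq:many}
\liminf_{u\to\infty}N(u)/u>0 .
\end{equation}

A \emph{passage} of a continuous function $\alpha:[0,\infty)\to\R$ is a compact interval $P$ that is minimal with the property $\alpha(P)=G$.

\begin{lemma}\label{lem:passages}
Let $h\in\Hom$ and $|\alpha-\gamma\circ h|<\eps_0$. Then the passages of $\alpha$ can be listed from left to right as $P_1,P_2,\dots$, and
\[
z_i\in\Int h(P_i),\qquad h(P_i)\subset\Int Z_i\qquad(i\ge1).
\]
\end{lemma}

\begin{proof}
If $P$ is a passage, then $G^-\subset\gamma(h(P))\subset\Int G^+$. By Lemma~\ref{lem:monotone}, $h(P)$ contains an interval that $\gamma$ maps monotonically onto $G^-$. By \eqref{eq:robust} this is the central part of a zone $Z_i$. Since $h(P)$ misses $\partial Z_i$, it lies in $\Int Z_i$. Conversely, $\alpha(h^{-1}(Z_i))\supset G$, so $h^{-1}(Z_i)$ contains a passage. Finally, $\alpha$ maps the boundary of a passage to $\partial G$ and its interior to $\Int G$. So distinct passages have disjoint interiors, and each $i$ occurs only once.
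\end{proof}

A homeomorphism preserves the symmetries of the ray only approximately. The next lemma shows that it preserves their effect on markers exactly.

\begin{lemma}\label{lem:sym}
For every $h\in\Hom$ and $j\ge0$ there are $L$ and $C$ such that the following hold for all $n>L$.
\begin{enumerate}
\item $N_h(v)-N_h(u)\le C(v-u)+2$ whenever $u<v$.
\item For $u\in A_n$ we have $|N_h(u)+N_h(\rho_n(u))-2N_h(p_n)|\le1$. The left-hand side is $0$ if $u$ is an $L$-fold in $\Int A_n$.
\item The word $w^j$ is symmetric about $N_h(p_n)$ with radius $N_h(p_{n+1})-N_h(p_n)$.
\end{enumerate}
For $h=\id$ one can take $L=j$.
\end{lemma}

\begin{proof}
Take $\eps<\eps_0$ such that distinct letters are more than $2\eps s^j$ apart. By \eqref{eq:metric} there is $L$ such that $\gamma_L(u)=\gamma_L(v)$ implies $d(h(u),h(v))<\eps$. Apply Lemma~\ref{lem:passages} to $\alpha=\gamma\circ h\circ r_L$. The function $N_h$ counts the points $h^{-1}(z_i)$, one in the interior of each passage.

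Now $\alpha$ is a continuous function of $\gamma_L$. This has three consequences. First, $\alpha$ is uniformly continuous, so the lengths of passages are bounded below, which gives (1). Second, $\gamma_L$ is monotone on each passage, by Lemma~\ref{lem:monotone} and minimality. So no $L$-fold is interior to a passage, and in particular $p_n$ and $p_{n+1}$ are not. Third, $\rho_n$ permutes the passages contained in $A_n$. As $\rho_n$ also permutes the $L$-folds in $\Int A_n$, we obtain (2).

Let $m=N_h(p_n)$ and $1\le i\le N_h(p_{n+1})-m$. Then $\rho_n(P_{m+i})=P_{m+1-i}$. So the point $y=h\rho_nh^{-1}(z_{m+i})$ lies in $Z_{m+1-i}$, and $d(y,z_{m+i})<\eps$. It follows that $|y-z_{m+1-i}|=|\gamma(y)-g|<\eps$. Hence $d(z_{m+i},z_{m+1-i})<2\eps$, and the two letters are equal. This proves (3).

If $h=\id$ and $L=j$, then $\alpha=\gamma$, and $\rho_n$ sends $z_{m+i}$ to $z_{m+1-i}$ and preserves $\gamma_j$.
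\end{proof}

\begin{lemma}\label{lem:linear}
Let $h\in\Hom$. Every sequence of integers $n\to\infty$ has a subsequence along which
\[
s^{-n}N(s^nu)\to\kappa u\qquad\text{and}\qquad s^{-n}h(s^nu)\to\lambda u
\]
locally uniformly on $[0,\infty)$, for some $\kappa,\lambda>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym}(1), a subsequence of the functions $s^{-n}N_h(s^nu)$ converges locally uniformly to a Lipschitz function $\Phi$ with $\Phi(0)=0$. By Lemma~\ref{lem:sym}(2), $\Phi+\Phi\circ\rho_i$ is constant on $A_i$ for every $i\in\Z$. So $\Phi'=\Phi'\circ\rho_i$ a.e.\ on $A_i$, and therefore $\Phi'=\Phi'\circ r_k$ a.e.\ for every $k\in\Z$. For $x\in[c_2,c_1]$ and $m\ge0$ we have $r_{i-m}(s^ix)=s^{i-m}T^m(x)$. By Lemma~\ref{lem:exact}(b), $\Phi'$ is a.e.\ constant on $s^i[c_2,c_1]$. These intervals overlap and cover $(0,\infty)$, so $\Phi(u)=\kappa_hu$ for some $\kappa_h\ge0$.

Choose one subsequence that works for $\id$, $h$ and $h^{-1}$. By \eqref{eq:many}, $\kappa=\kappa_{\id}$ is positive. Since $N$ and $h$ are monotone, $s^{-n}h(s^nu)\to\lambda u$ locally uniformly, with $\lambda=\kappa_h/\kappa$. The same holds for $h^{-1}$ with some finite $\lambda'$, and composing gives $\lambda\lambda'=1$.
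\end{proof}

In particular,
\begin{equation}\label{eq:regular}
N(vu)/N(u)\to v\quad\text{as }u\to\infty,\ \text{ locally uniformly in }v>0 .
\end{equation}
So the numbers $\ell_n=N(p_{n+1})-N(p_n)$ satisfy $\ell_n/N(p_n)\to s-1$ and $\ell_{n+1}/\ell_n\to s$. The next lemma rests on the fact that $s$ is not an integer.

\begin{lemma}\label{lem:period}
There is $j$ such that $w=w^j$ has the following property. For every $\beta>0$ there is $\beta'>0$ such that, for all large $a$, the block $w_a\dots w_{\lfloor(1+\beta)a\rfloor}$ has no period smaller than $\beta'a$.
\end{lemma}

\begin{proof}
Consider only $j$ so large that $\frac43<\ell_{n+1}/\ell_n<2$ for $n\ge j$. Let $W_n$ be the block of $w^j$ given by the markers in $[p_n,p_{n+1}]$, and write a bar for reversal. By Lemma~\ref{lem:sym}(3) with $h=\id$, the block $W_{n+1}$ begins with $\overline{W}_n$ for $n\ge j$. For $n>j$ the same lemma gives
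\[
W_{n+1}=\overline{W}_nU_n,\qquad W_{n+2}=\overline{U}_nW_nU_{n+1},
\]
where $U_n$ is the prefix of $W_n$ of length $\ell_{n+1}-\ell_n$. So $W_{n+2}$ has two centers of symmetry at distance $\ell_n$, namely the two ends of the displayed $W_n$. Both have radius at least $\ell_n/3$.

We claim that, for some $j$, the least period of $W_n$ is at least $\ell_n/j$ for all $n\ge j$. Otherwise, for every large $j$ there is $n\ge j$ such that $W_n$ has least period $t<\ell_n/j$. The letters of $W_j$ are distinct, because $\gamma_j$ is injective on $[p_j,p_{j+1}]$. They all occur in $W_n$, so $t\ge\ell_j$. Let $m>j$ be minimal with $\ell_m\ge3t$. Then $\ell_m<6t$, and $n-m\to\infty$ as $j\to\infty$.

Extend $W_n$ to a two-sided word of least period $t$. For $m\le i\le n-2$ it contains $W_{i+2}$ or its reversal. A symmetry of radius at least $t$ is a symmetry of the whole periodic word. Hence $2\ell_i$ is a period, and $2\ell_i/t$ is an integer. Along a subsequence of $j$, the integer $2\ell_m/t$ has a constant value $q>0$. Then $qs^i=\lim2\ell_{m+i}/t$ is an integer for every $i\ge0$. This forces $s$ to be an integer, and the contradiction proves the claim.

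Fix such a $j$, and let $u=z_a$ with $a$ large. By \eqref{eq:regular}, the block in the statement contains the letters of all markers in $J=[u,(1+\beta/2)u]$. Let $n$ be minimal with $J\subset[0,p_{n+1}]$. Then $|\gamma_n(J)|$ is bounded below in terms of $\beta$. By \eqref{eq:leo} and Lemma~\ref{lem:monotone}, there is $k=k(\beta)$ such that $\gamma_{n-k}$ maps a subinterval of $J$ monotonically onto $[c,c_1]$. On this subinterval, $\gamma$ and $\gamma_j$ trace the same paths as on $[p_{n-k},p_{n-k+1}]$, possibly backwards. So the block contains $W_{n-k}$ or its reversal, and its periods are at least $\ell_{n-k}/j$. By \eqref{eq:regular} this is at least a constant times $a$.
\end{proof}

Fix this word $w$ from now on. We will use the theorem of Fine and Wilf \cite{FW}: a word with periods $t$ and $t'$, and of length at least $t+t'$, has period $\gcd(t,t')$.

\begin{proposition}\label{prop:degree}
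For every $h\in\Hom$ there is $R\in\Z$ such that $h(u)/u\to s^R$ as $u\to\infty$.
\end{proposition}

\begin{proof}
It suffices to show that every $\lambda$ arising in Lemma~\ref{lem:linear} is a power of $s$. For then the distance from $\log_s(h(u)/u)$ to $\Z$ tends to $0$, and the result follows by continuity in $u$.

Suppose that $\lambda$ is not a power of $s$. Replacing $h$ by a suitable $\sigma^kh^{\pm1}$, we may assume $1<\lambda\le\sqrt s$. Put $\mu=\lambda-1$. Let $n\to\infty$ along the subsequence. We measure positions in $w$ in units of $N(p_n)$ and omit errors $o(1)$, which is harmless because the inequalities that matter below are strict. For each fixed $i\ge0$, Lemma~\ref{lem:sym}(3) applied to the iterate $h^i$ shows that $w$ is symmetric about $\lambda^i$ with radius
\[
(s-1)\lambda^i\ge\mu(\lambda+1)\lambda^i .
\]

Start with a position $x$ within $\mu\lambda$ of $y=2\lambda-1$, and reflect it successively in $\lambda$, $1$, $\lambda$ and $\lambda^2$. The distances to these centers are at most $\mu(\lambda+1)$, $\mu\lambda$, $\mu(\lambda+1)$ and $\mu(2\lambda-1)$. Each is less than the corresponding radius, so the letter does not change. The composition is $x\mapsto x+2\mu^2$. Hence $w$ has period $2\mu^2$ on
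\[
B=[\,y-\mu\lambda,\ y+\mu\lambda+2\mu^2\,]\subset(0,\infty).
\]
In the same way, $w$ has period $2\mu^2\lambda^i$ on $\lambda^iB$.

The intervals $\lambda^iB$ and $\lambda^{i+1}B$ overlap in length $\mu(\lambda^2+\lambda-1)\lambda^i$. The two periods add up to $2\mu(\lambda^2-1)\lambda^i$, which is smaller because $\lambda^2<2<1+\lambda$. By the theorem of Fine and Wilf, the greatest common divisor of the two integer periods is a period on the overlap, and hence on all of $\lambda^{i+1}B$. Inductively, $w$ has a period at most $2\mu^2$ on $\lambda^iB$, for every fixed $i$. The ratio of the endpoints of $\lambda^iB$ does not depend on $i$, so for large $i$ this contradicts Lemma~\ref{lem:period}.
\end{proof}

The map $h\mapsto R$ is a homomorphism that sends $\sigma$ to $1$. Let $\Hom_0$ be its kernel, so that $\Hom=\Hom_0\rtimes\langle\sigma\rangle$.

\begin{proposition}\label{prop:small}
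Let $\eta>0$.
\begin{enumerate}
\item For every $h\in\Hom_0$ there is $L$ such that $\diam[e,h(e)]<\eta$ for all $L$-folds $e$.
\item Every $f\in\Hom$ sufficiently close to the identity lies in $\Hom_0$ and satisfies $\diam[u,f(u)]<\eta$ for all $u\in\ray$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $i$ with $s^{-i}<\eta$. If $J\subset\ray$ is a compact interval with $\diam J\ge\eta$, then $|\gamma_i(J)|\ge\eta s^{-i}$ by \eqref{eq:metric}. By \eqref{eq:leo} and Lemma~\ref{lem:monotone}, $s^qJ$ then contains a zone, for some $q$ depending only on $\eta$. After conjugating by $\sigma^q$, it therefore suffices to prove both statements with ``has diameter less than $\eta$'' replaced by ``contains no zone''.

(1) Put $F=N_h-N$. By \eqref{eq:regular}, $F(p_n)=o(N(p_n))$. The word $w$ is symmetric about both $N(p_n)$ and $N_h(p_n)$, with radii asymptotic to $(s-1)N(p_n)$. If $F(p_n)\ne0$ and $n$ is large, then the block between $0.9\,N(p_n)$ and $N(p_n)$ has period $2|F(p_n)|$, contrary to Lemma~\ref{lem:period}. So we can choose $L$ such that $F(p_n)=0$ for $n>L$, and such that Lemma~\ref{lem:sym}(2) holds for both $h$ and $\id$.

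An $L$-fold $e$ is either some $p_n$ with $n>L$, or lies in $(p_n,p_{n+1})$ for some $n>L$. In the second case $\rho_n(e)$ is an earlier $L$-fold, and $F(e)=-F(\rho_n(e))$. By induction, $F$ vanishes at every $L$-fold. So $[e,h(e)]$ contains no zone.

(2) Suppose $|\gamma\circ f-\gamma|<\eps_0$. Apply Lemma~\ref{lem:passages} with $\alpha=\gamma$, first to $\id$ and then to $f$. We find that both $P_i$ and $f(P_i)$ lie in $\Int Z_i$, for all $i$. Hence $R=0$ for $f$. Since $f$ is increasing, it cannot carry a point across a whole zone.
\end{proof}

We can now build the isotopies, for all $h\in\Hom_0$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s=2$ the critical orbit is finite, and every homeomorphism is isotopic to a power of $\sigma$ by \cite{Kw}; see also \cite{BKRS}. Let $s<2$. Theorem~\ref{thm:dense} settles the case of dense cutting values, so assume that they are not dense. By Proposition~\ref{prop:small}(2) the subgroup $\Hom_0$ is open, and it remains to contract it. For $h\in\Hom_0$, $t\in[0,1]$ and $u\in\ray$, put
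\[
h_t(u)=(1-t)u+t\,h(u).
\]
Each $h_t$ is a homeomorphism of $\ray$.

\emph{Extension to $K$.} Let $h^{(k)}\to h$ in $\Hom_0$, let $t_k\to t$, and let $u_k\in\ray$ converge to $x\in K$. Let $\eta>0$. Apply Proposition~\ref{prop:small}(1) to $h^{\pm1}$, and Proposition~\ref{prop:small}(2) to $h^{(k)}h^{-1}$ and $(h^{(k)})^{-1}h$. This gives $L$, with $s^{-L}<\eta$, such that for large $k$ and all $L$-folds $e$,
\[
\diam[(h^{(k)})^{-1}(e),\,h^{(k)}(e)]<\eta .
\]
An interval $[u,h^{(k)}(u)]$ containing $e$ is contained in this one. So, for large $k$ and every $u\in\ray$,
\begin{equation}\label{eq:dich}
\diam[u,h^{(k)}(u)]<\eta\quad\text{or}\quad[u,h^{(k)}(u)]\text{ contains no $L$-fold.}
\end{equation}
On an interval without $L$-folds, $\gamma_m$ is affine for every $m\ge L$.

If $h(x)=x$, then $|\gamma_L(u_k)-\gamma_L(h^{(k)}(u_k))|\to0$. As $\eta$ is arbitrary, \eqref{eq:metric} and \eqref{eq:dich} show that the intervals $[u_k,h^{(k)}(u_k)]$ shrink to $x$. If $h(x)\ne x$, take $\eta<d(x,h(x))$; then these intervals eventually contain no $L$-fold. In both cases $h^{(k)}_{t_k}(u_k)$ converges to the point $h_t(x)$ determined by
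\begin{equation}\label{eq:formula}
\pi_m(h_t(x))=(1-t)\pi_m(x)+t\,\pi_m(h(x))\qquad\text{for all large }m .
\end{equation}
Since $\ray$ is dense, this defines a continuous map $(h,t,x)\mapsto h_t(x)$ on $\Hom_0\times[0,1]\times K$.

\emph{Each $h_t$ is a homeomorphism.} Its image is closed and contains $\ray$, so $h_t$ is onto. Suppose $h_t(x)=z$. Choose $u_k\in\ray$ with $u_k\to x$, and put $v_k=h_t(u_k)$. Then $v_k\to z$ and $u_k\in[h^{-1}(v_k),v_k]$. If $h(z)=z$, these intervals shrink to $z$, and so $x=z$.

If $h(z)\neq z$, then \eqref{eq:dich} gives $L$, depending only on $h$ and $z$, such that $[h^{-1}(v_k),v_k]\cup[v_k,h(v_k)]$ eventually contains no $L$-fold. These intervals converge to the arc $Q$ from $h^{-1}(z)$ to $h(z)$, with a parametrization in which all $\pi_m$, $m\ge L$, are affine. The point $z$ divides $Q$ into two subarcs, and $x$ lies in the first one, $Q'$. By uniqueness of arcs, $h$ maps $Q'$ increasingly onto the second subarc. By \eqref{eq:formula}, $h_t:Q'\to Q$ is strictly increasing. As $Q'$ depends only on $h$ and $z$, the point $x$ is unique.

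Finally, $h_t(u)/u\to1$, so $h_t\in\Hom_0$. Since $K$ is compact, $(h,t)\mapsto h_t$ is continuous in the uniform topology, with $h_0=\id$ and $h_1=h$. Thus $\Hom_0$ is contractible. In particular, every homeomorphism in $\Hom_0\sigma^R$ is isotopic to $\sigma^R$.
\end{proof}

\end{document}
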